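\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\sO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\GS}{\Gamma\mathcal S}
\newcommand{\hGS}{\Gamma\hat{\mathcal S}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}

\title{Elliptic Deformations of Symmetric Powers:\\ A Short Proof of Flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rains used elliptic double affine Hecke algebras to construct a flat noncommutative deformation of the $n$th symmetric power of any rational surface with a smooth anticanonical curve, together with a Fourier transform exchanging the rulings of $\P^1\times\P^1$. We give a short proof of this theorem, in all characteristics, working directly with symmetric difference operators. The original result left open a locus of codimension $\ge2$ on which global sections might fail to be flat. We show that this locus is empty.

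\smallskip\noindent
\emph{Key words:} elliptic curves; difference operators; noncommutative deformations

\noindent\emph{Mathematics Subject Classification:} 14A22; 39A70; 33D80
\end{abstract}

\section{Introduction}

Etingof asked whether symmetric powers of the complement of a smooth plane cubic can be deformed to noncommutative algebras. Rains \cite{R} gave a much more general answer. If $Y$ is a rational surface with a smooth anticanonical curve $E$, he constructs a category of elliptic difference operators, depending on two further points $q,t\in E$, which deforms the category of line bundles on $\Sym^nY$. He proves that its $\mathrm{Hom}$ sheaves are flat, that they become symmetric powers at $t=0$, that their global sections admit a Fourier transform, and that those global sections are flat outside a subscheme of codimension $\ge2$ missing $t=0$ and $t=q$ \cite[Sections 7 and 8]{R}. These four statements make up the theorem we reprove; see Theorem~\ref{main}.

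The operators are cut out by residue and vanishing conditions, and the difficulty is that these conditions collide for special parameters. Rains overcomes this by passing to a double affine Hecke algebra, which is flat because it is generated in rank one. Returning to symmetric operators then requires sheaf algebras, a Mackey filtration, local symmetric idempotents and a semicontinuity argument. The Fourier transform is built in a completed algebra of formal operators, and a further argument with Poisson brackets shows that it survives at $q=0$. We know of no other proof.

None of this machinery is needed here, for three reasons.

First, flatness amounts to realizing every admissible leading coefficient, and the obstruction to doing so vanishes at points of codimension $\ge3$. Over the full parameter space, a point of codimension $\le2$ sees at most one collision between a pole and a zero. The whole interaction between the two kinds of condition thus reduces to the inequality \eqref{count}.

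Second, the Fourier transform can be defined on three spaces of generators, where it translates the leading coefficient. On a Zariski dense set of parameters it is conjugation by a finite difference operator, so it respects all relations. Its other properties follow by long division.

Third, the Fourier transform forces extra zeros on leading coefficients. These give a sharp upper bound for the number of sections at every parameter, which removes the exceptional locus and settles a question raised in \cite[Section 1]{R}.

Several ideas are borrowed. Residue conditions originate with Ginzburg, Kapranov and Vasserot \cite{GKV}. Lemma~\ref{demazure} is the usual argument with Demazure operators \cite{KK}, also used in \cite{R}. From \cite{R} we take the operators $K_N$ and their recurrence, the use of Zariski density, generation at $q=t=0$, and the reduction to a fundamental chamber; all are proved below. Describing an algebra by conditions in codimension one is familiar for Coulomb branches \cite{BFN,T}. The closest recent result we know is Klyuev's \cite{K}, which has the same bound on leading coefficients in the rational setting, and attains it using the affine Grassmannian. The use of depth on a punctured spectrum is classical \cite{Ho}.

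Section~\ref{s2} defines the category and states the theorem. Section~\ref{s3} proves flatness of the sheaves, and Section~\ref{s4} identifies the undeformed case. Section~\ref{s5} constructs the Fourier transform, and Section~\ref{s6} treats global sections.

We do not revisit the results of \cite{R} on general Coxeter groups, centers or integrable systems. We also leave two questions open. Our proof of flatness does not show that the higher cohomology of the sheaves in Proposition~\ref{hard} vanishes on every fiber. And although Section~\ref{s3} applies to the conjectural deformations of Hilbert schemes in \cite[Section 9]{R}, we do not compare those with the Hilbert scheme itself.

\section{Difference operators on $E^n$}\label{s2}

Let $E$ be the universal Weierstrass curve over $\Z[a_1,a_2,a_3,a_4,a_6,\Delta^{-1}]$, and take all products over this ring. Every elliptic curve is locally a pullback of $E$. The parameter space is $B=E^{m+3}$, with coordinates $h,t,\eta,x_1,\dots,x_m$, and we put $q=2h$. The group $W$ of signed permutations acts on the coordinates $z_1,\dots,z_n$ of $X=E^n\times B$, with quotient $\pi\colon X\to P=\P^n\times B$.

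A \emph{weight} is an element of $\Z^n$ or $\omega+\Z^n$, where $\omega=(1/2,\dots,1/2)$. It is \emph{dominant} if $\lambda_1\ge\dots\ge\lambda_n\ge0$. Dominant weights in the same coset carry the Bruhat (dominance) order, in which $\mu\le\lambda$ means that $\mu$ lies in the convex hull of $W\lambda$. Lexicographic order refines it. If $\lambda$ has $n_k$ parts equal to $k$, the quotient by its stabilizer is
\[
X/W_\lambda=\P^{n_0}\times\prod_{k>0}\Sym^{n_k}E\times B.
\]
All these schemes are regular, so the quotient maps are finite and flat.

By the theorem of the cube, a form $Q=\frac12\sum a_{ij}y_iy_j$ in the coordinates, with $a_{ij}=a_{ji}\in\Z$, determines a rigidified line bundle $\cL(Q)$, canonically compatible with sums and pullbacks. We call $Q$ its \emph{polarization}. The bundle $\cL(y^2/2)=\sO([0])$ has an odd section $\vartheta(y)$ with divisor $[0]$. The bundle $\cL(yy')$ is the Poincar\'e bundle, canonically trivial along $y=0$.

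We use a formal symbol $\Gamma$ with $\Gamma(y+q)=\vartheta(y)\Gamma(y)$, and write $(y)_a=\Gamma(y+aq)/\Gamma(y)$ for $a\in\Z$. Thus $(y)_a=\prod_{0\le j<a}\vartheta(y+jq)$ when $a\ge0$. A $\pm$ in an argument denotes a product over both signs, and $\prod_i\Gamma(u\pm z_i)$ has formal polarization $(u/q-1/2)|z|^2$. Finally $a_+=\max(a,0)$.

The objects of the category are the vectors $v=ds+d'f-\sum_jr_je_j$ of the lattice $\Z\langle s,f,e_1,\dots,e_m\rangle$. The parameters at $v$ are
\[
\eta(v)=\eta+(d-d')q,\qquad x_j(v)=x_j+(d-2r_j)h,\qquad \kappa(v)=(n-1)t+q+\eta(v).
\]
An \emph{operator of degree $v$} is a finite sum $D=\sum_kD_kT^k$ over $k\in d\omega+\Z^n$, where $T^k$ substitutes $z+kq$ for $z$. It takes the formal polarization $-\kappa|z|^2/q$, with $\kappa=\kappa(0)$, to $-\kappa(v)|z|^2/q$. That is, $D_k$ is a rational section of $\cL(Q_k)$, where
\[
Q_k=(d'-d)|z|^2+2\kappa\,k\cdot z+\kappa q|k|^2 .
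\]
Adding one form in the parameters to every $Q_k$ only twists by a line bundle on $B$. (For odd $d$, adding $n\kappa q/4$ makes the $Q_k$ integral.) As in \cite{R}, our statements are local on $B$, and we suppress such twists.

Let $\alpha$ be a root, $\pm z_i\pm z_j$ or $\pm2z_i$, with coroot $\alpha^\vee$, and let $a\in\Z$. The divisor $\ell=\alpha(z)+aq=0$ is called a \emph{wall}. It \emph{links} the weight $k$ to
\[
k'=k-(\alpha(k)-a)\alpha^\vee ;
\]
on the wall, $z+k'q$ is the reflection of $z+kq$ in $\alpha$. Walls are reduced, and their generic points have characteristic $0$. Since $Q_{k'}-Q_k$ is an integer multiple of $\kappa\ell$, the bundles $\cL(Q_k)$ and $\cL(Q_{k'})$ are canonically identified along the wall. Put $Z_k=Z^t_kZ^x_k$, where
\[
Z^t_k=\prod_{\beta=\pm z_i\pm z_j}(t+\beta)_{\beta(k)_+},\qquad
Z^x_k=\prod_{1\le j\le m}\ \prod_{\beta=\pm z_i}(x_j(v)+h+\beta)_{(\beta(k)+r_j-d/2)_+}.
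\]

\begin{defn}
The sheaf $\cS(v)=\cS^{(n)}(v)$ on $P$ consists of the $W$-invariant operators of degree $v$, supported on $[-d/2,d/2]^n$, that locally satisfy:
\begin{itemize}
\item[(R)] the $D_k$ have no poles except simple poles along walls, and $D_k+D_{k'}$ is regular along any wall linking $k$ to $k'$;
\item[(V)] $D_k$ vanishes on the divisor of $Z_k$.
\end{itemize}
The $\mathrm{Hom}$ sheaf from $v$ to $w$ is $\cS(w-v)$, formed with the parameters at $v$. We write $\GS(v)$ for the direct image of $\cS(v)$ on $B$. For a Bruhat order ideal $I$, the subsheaf $\cS(v)_I$ consists of the operators supported on $WI$.
\end{defn}

The conditions are imposed at points of codimension one on the whole of $X$, never fiber by fiber. Hence all these sheaves are reflexive. They are the conditions by which \cite[Section 7]{R} describes its spherical category, with our $\eta$ written $\eta'$. The sheaves there are locally free and injective on fibers, so they are determined in codimension one and agree with ours. We will not use this comparison.

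Gauging by an even number of factors $\prod_i\Gamma(u\pm z_i)^{\pm1}$ preserves the condition (R) along walls. Indeed, the multipliers of $D_k$ and $D_{k'}$ then differ by an even number of terms $(\vartheta(y+\ell)/\vartheta(y))^{\pm1}$, and such a product restricts on $\ell=0$ to the canonical trivialization. In particular, we may take
\begin{equation}\label{untwist}
U_v=\prod_i\frac{\Gamma(u+dh\pm z_i)}{\Gamma(u+dh+\kappa(v)\pm z_i)}
\end{equation}
with $u$ a new parameter. Then $U_v^{-1}DU_0$ has rational functions as coefficients, and for generic $u$ the multipliers are units at any prescribed finite set of points. Local questions may therefore be \emph{untwisted}.

\begin{lem}\label{hol}
Let $\xi$ be a generic point of a wall. An untwisted operator $D$ satisfies {\rm(R)} at $\xi$ if and only if $Dg$ is regular at $\xi$ for every $W$-invariant function $g$ regular at the points $\xi+kq$.
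\end{lem}

\begin{proof}
Two of the maps $z\mapsto\pi(z+kq)$ agree at $\xi$ exactly when the weights are linked, and they then differ to first order. By independence of characters, the algebra generated over $\hat\sO_{X,\xi}$ by the vectors $(g(z+kq))_k$ is a product over the classes $\{k,k'\}$. The factor is $\hat\sO_{X,\xi}$ if $k=k'$, and otherwise consists of the pairs congruent modulo $\vartheta(\ell)$. The dual of this algebra is described by (R).
\end{proof}

So (R) is preserved by composition. The same holds for (V), since it says that $G_vDG_0^{-1}$ has no poles on the divisors $t+\beta\in\Z q$ and $x_j+\beta\in\Z h$, where $G_v=\prod\Gamma(t+\beta)\prod\Gamma(x_j(v)+h+\beta)$. Thus $\cS$ is a category.

It has some evident symmetries. We may permute the pairs $(x_j,r_j)$. If $r_j\le0$, the point $x_j$ imposes no condition. For $m=0$, replacing $h$ by $h+\tau$ with $\tau\in E[2]$ is compensated by translating the variables at $v$ by $d\tau$, which leaves \eqref{untwist} unchanged. There is also the \emph{elementary transformation}
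\begin{equation}\label{elem}
\begin{aligned}
(\eta,x_1,x_2)&\mapsto(\eta-x_1-x_2,\,-x_2,\,-x_1),\\
(d',r_1,r_2)&\mapsto(d'+d-r_1-r_2,\,d-r_2,\,d-r_1).
\end{aligned}
\end{equation}
It is given by $D\mapsto G_vDG_0^{-1}$ with $G_v=\prod_{j=1,2}\prod_i\Gamma(x_j(v)+h\pm z_i)$. This divides $D_k$ by the symbols $(x_j(v)+h+\beta)_{\beta(k)+r_j-d/2}$. Those of positive index cancel the old zeros. Since $\vartheta$ is odd, those of negative index supply exactly the zeros required for $(-x_j,d-r_j)$. The same gauge at a single point produces the ``odd'' categories of \cite{R}. These are thus full subcategories of the even ones with one more point, and need no separate treatment.

We call a sheaf of operators \emph{strongly flat} if it is locally free and its fiber over each $b\in B$ injects into the rational operators on $X_b$. The notation $\Sym^n$ for sheaves and vector spaces means symmetric tensors.

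\begin{thm}\label{main}
For all $n\ge1$, $m\ge0$ and $v$, the following hold.
\begin{itemize}
\item[(a)] Every $\cS(v)_I$ is strongly flat, with Bruhat subquotients given by Theorem~\ref{local}. It is locally free over $P$ for both left and right multiplication.
\item[(b)] $\cS^{(n)}|_{t=0}=\Sym^n\cS^{(1)}$, and $\cS^{(1)}(v)|_{h=0}$ is the direct image on $\P^1$ of the line bundle $\sO(v)$ on the family of rational surfaces $Y_m$ of Section~\ref{s4}.
\item[(c)] When $\eta=2c$, the category $\GS$ is locally isomorphic to the one with parameters $(-2c,x_1-c,\dots,x_m-c)$, by an isomorphism exchanging $s$ and $f$. This isomorphism is Bruhat triangular and commutes with the Selberg adjoint.
\item[(d)] $\GS(v)$ is strongly flat on all of $B$, and $\GS^{(n)}(v)|_{t=0}=\Sym^n\GS^{(1)}(v)$.
\end{itemize}
\end{thm}

Part (c), the permutations and \eqref{elem} together give invariance under the simple reflections of $W(E_{m+1})$.

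\section{Flatness of the sheaves}\label{s3}

Fix $v$, an order ideal $I$ of weights $\le d\omega$, and a maximal element $\lambda\in I$. Suppose that $D\in\cS(v)_I$ and that $D_\lambda$ has a pole on the wall $\alpha+aq=0$. Then the linked weight $\lambda'$ lies in $WI\setminus\{\lambda\}$, and we may choose the sign of $\alpha$ so that $\alpha(\lambda)>a$. If $a<0$, then $\lambda$ lies strictly between $\lambda'$ and its reflection in $\alpha$, contradicting maximality. Thus $0\le a<\alpha(\lambda)$, and the poles of $D_\lambda$ are bounded by
\[
\Delta_\lambda=\prod_{\alpha>0}(\alpha(z))_{\alpha(\lambda)}.
\]
Let $\cL_\lambda$ be the sheaf on $P$ of $W_\lambda$-invariant coefficients $D_\lambda$ for which $D_\lambda\Delta_\lambda/Z_\lambda$ is regular.

The roots $z_i\pm z_j$ contribute $-2(n-1)t\,\lambda\cdot z$ to the polarization of this ratio, and no cross terms. So the ratio is a section of an outer product $\boxtimes_iL_{\lambda_i}$ of line bundles on $E$, where for $0\le l\le d/2$
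\begin{equation}\label{deg}
\deg L_{d/2-l}=2d+2d'-8l-\sum_j\big[(r_j-l)_++(r_j-d+l)_+\big].
\end{equation}
Here $L_0$ is pulled back from $\P^1=E/{\pm1}$. Hence $\cL_\lambda$ is the direct image of a line bundle on $X/W_\lambda$, and is locally free on $P$.

\begin{thm}\label{local}
Taking the coefficient of $T^\lambda$ gives an exact sequence
\[
0\to\cS(v)_{I\setminus\{\lambda\}}\to\cS(v)_I\to\cL_\lambda\to0.
\]
\end{thm}

Only surjectivity remains to be shown. We first ignore the vanishing conditions.

\begin{lem}\label{demazure}
Locally on $P$, every $W_\lambda$-invariant $\phi$ with $\phi\Delta_\lambda$ regular is the coefficient of $T^\lambda$ in an invariant operator that satisfies {\rm(R)} and is supported on the convex hull of $W\lambda$.
\end{lem}

\begin{proof}
Untwist, and work at a point $p\in P$. The affine Weyl group acts on weights by the linking reflections, and on $X$ by the reflections $z\mapsto z-\ell\alpha^\vee$ in the walls. Composing an operator on invariant functions with such a reflection moves its support accordingly.

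The alcove $A=\{1/2>k_1>\dots>k_n>0\}$ has a vertex $k_0\in\{0,\omega\}$ in the orbit of $\lambda$. Let $s_1\cdots s_N$ be a shortest word in simple reflections taking $k_0$ to $\lambda$. Choose a rational function $f_i$ that generates $\sO(\text{wall of }s_i)$ at the finitely many relevant translates of the points over $p$, and put
\[
D'=f_1(1-s_1)\cdots f_N(1-s_N)\,T^{k_0}.
\]
Each factor $f_i(1-s_i)$ preserves regularity, and the coefficients of $D'$ have poles only on walls.

We use two standard facts on reduced words \cite[Chapters 4 and 5]{Hu}. First, the mirrors of the reflections $s_1\cdots s_i\cdots s_1$ are the hyperplanes strictly separating $A$ from $\lambda$. These are the hyperplanes $\alpha=a$ with $\alpha>0$ and $0<a<\alpha(\lambda)$. So $D'_\lambda=\pm\prod_is_1\cdots s_{i-1}(f_i)$ generates the line bundle of the sum of the corresponding walls.

Second, a proper subword gives a weight obtained from $\lambda$ by successive reflections, each in a hyperplane separating the current weight from $A$. Each step moves a weight $k$ into the segment joining $k$ to a $W$-reflection of $k$, and the first step moves $\lambda$ into the interior of such a segment. So all other weights of $D'$ lie in orbits below $\lambda$.

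Let $R$ be the sum of the walls $\alpha=0$ with $\alpha>0$, and $R_\lambda$ the sum of those with $\alpha(\lambda)=0$. These are the differents of $X\to P$ and $X\to X/W_\lambda$. For $g\in\sO(R)$, the operator $\sum_{w\in W}w\,gD'$ is invariant and preserves regularity, so it satisfies (R) by Lemma~\ref{hol}. Its coefficient at $\lambda$ is $\sum_{w\in W_\lambda}w(gD'_\lambda)$, and $gD'_\lambda$ ranges over $\sO(R_\lambda+\operatorname{div}\Delta_\lambda)$.

Now $\operatorname{div}\Delta_\lambda$ is pulled back from $X/W_\lambda$, being invariant and without ramified components. The trace $\sO_X(R_\lambda)\to\sO_{X/W_\lambda}$ is dual to the locally split inclusion $\sO_{X/W_\lambda}\subset\sO_X$, so is surjective. The claim follows.
\end{proof}

Next we examine a single collision. Write $Z_k=\prod_\beta(y_\beta)_{(\beta(k)+\epsilon_\beta)_+}$. For each of the parameters $t,x_1,\dots,x_m$, the form $\beta$ runs over one $W$-orbit. On that orbit $\epsilon_\beta$ is constant, and $y_\beta-\beta$ is that parameter plus a fixed multiple of $h$.

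\begin{lem}\label{collision}
Let $\xi$ be a generic point of the intersection of a wall $\ell=\alpha+aq=0$ with a divisor $y_\beta+jq=0$. Then $\xi$ has characteristic $0$ and lies on no other wall. If $0\le a<\alpha(k)$ and $k'$ is linked to $k$, then on the wall, $Z_{k'}$ divides $Z_k$ at $\xi$.
\end{lem}

\begin{proof}
The two linear forms are independent, so they define a flat map $X\to E^2$. Hence $\xi$ has characteristic $0$, and any linear form vanishing at $\xi$ lies in their rational span. This excludes other walls. It also shows that the only other possible factor through $\xi$ is the mirror image
\[
y_{\beta'}+(j-\gamma a)q=y_\beta+jq-\gamma\ell,\qquad \gamma=\beta(\alpha^\vee),\quad\beta'=\beta-\gamma\alpha,
\]
since a line meets the orbit of $\beta$ in at most two points. Both factors restrict to uniformizers on the wall.

If $\gamma=0$, then $\beta(k')=\beta(k)$ and there is nothing to prove. Otherwise we may assume $\gamma>0$ by exchanging the two factors. Let $A,A',C,C'\in\{0,1\}$ be the truth values of
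\[
j\ge0,\qquad j\ge\gamma a,\qquad j<\beta(k)+\epsilon_\beta,\qquad j<\beta(k')+\epsilon_\beta .
\]
We have $\beta'(k)=\beta(k')-\gamma a$ and $\beta'(k')=\beta(k)-\gamma a$. So $Z_k$ vanishes to order $AC+A'C'$, and $Z_{k'}$ to order $AC'+A'C$. The difference is
\begin{equation}\label{count}
(A-A')(C-C')\ge0,
\end{equation}
because $\gamma a\ge0$ and $\beta(k')=\beta(k)-\gamma(\alpha(k)-a)<\beta(k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
First let $p\in P$ have codimension $\le2$, and let $\phi\in(\cL_\lambda)_p$. If no $Z_k$ with $k\in WI$ vanishes over $p$, apply Lemma~\ref{demazure}. Otherwise put $D=\sum_{w\in W/W_\lambda}w(\phi T^\lambda)$. This satisfies (V), and we are done if no wall passes over $p$.

In the remaining case, each point $\xi$ over $p$ is as in Lemma~\ref{collision}. If $D_k$ has a pole on the unique wall through $\xi$, we may write that wall with $0\le a<\alpha(k)$. When $a=0$, (R) holds by invariance. When $a>0$, the linked weight $k'$ lies in an orbit below $\lambda$. The residue of $D_k$ is divisible by $Z_k$, hence by $Z_{k'}$, so it can be cancelled by adding a term $D_{k'}T^{k'}$ satisfying (V).

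This corrects $D$ near each $\xi$ by lower terms. Conditions (R) and (V) are $\sO_X$-linear, so a partition of unity on the semilocal scheme over $p$ combines the corrections. Since $p$ has characteristic $0$, we may then average over $W$. Thus the map to $\cL_\lambda$ is surjective in codimension $\le2$.

Now induct on $|I|$, so that $\cS(v)_{I\setminus\{\lambda\}}$ is locally free. Suppose the cokernel is nonzero. Let $p$ be a generic point of its support, and $U$ the punctured spectrum of $\sO_{P,p}$. This ring is regular of dimension $\ge3$, so $H^1(U,\sO)=0$. The sequence is exact on $U$, and therefore every $\phi\in(\cL_\lambda)_p$ lifts to a section of $\cS(v)_I$ on $U$. By reflexivity the lift extends over $p$, a contradiction.
\end{proof}

This proves Theorem~\ref{main}(a). Indeed, as a bimodule $\cL_\lambda$ is the direct image of a line bundle under $z\mapsto(z,z+\lambda q)$, and both projections $X/W_\lambda\to P$ are finite and flat. Moreover $\cL_\lambda$ is injective on fibers, since neither $\Delta_\lambda$ nor $Z_\lambda$ vanishes on a whole fiber.

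\begin{rem}
The proof used only the shape of $Z_k$ described before Lemma~\ref{collision}. We may therefore replace the factors involving $t$ by $(t+a_2q+\beta)_{(\beta(k)+a_1-a_2)_+}$ for any integers $a_1,a_2$. These are the conditions proposed in \cite[Section 9]{R} for deforming Hilbert schemes. The resulting sheaves are thus strongly flat in general; this is shown there for $n=2$ and for certain values of $a_1-a_2$.
\end{rem}

\section{Symmetric powers of surfaces}\label{s4}

We now prove Theorem~\ref{main}(b).

\begin{prop}\label{sym}
$\cS^{(n)}(v)|_{t=0}=\Sym^n\cS^{(1)}(v)$, as sheaves of operators.
\end{prop}

\begin{proof}
Let a wall $\ell=\alpha+aq=0$ with $\alpha=\pm z_i\pm z_j$ link $k\ne k'$. Since $\alpha(k)+\alpha(k')=2a$, we may assume $0\le a<\alpha(k)$. Then $Z_k$ contains the factor $\vartheta(t+\ell)$. After restriction to $t=0$, the coefficient $D_k$ therefore has no pole on the wall, and by (R) neither has $D_{k'}$.

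What remains of (R) and (V) are the univariate conditions in each $z_i$. Since $\cS^{(1)}(v)^{\boxtimes n}$ is locally free, membership in it may be tested in codimension one. This gives the inclusion of the left side in the right.

Conversely, let $\lambda$ be the lexicographically largest weight of a section of the right side. Its coefficient obeys the univariate bound in each variable. At $t=0$, $Z^t_\lambda$ cancels the factors of $\Delta_\lambda$ from the roots $z_i\pm z_j$, so this bound is exactly $\cL_\lambda|_{t=0}$. Subtract a lift given by Theorem~\ref{local}, and induct.
\end{proof}

For $n=1$ and $d\ge0$, summing \eqref{deg} shows that every fiber of $\cS^{(1)}(v)$ has rank $d+1$ on $\P^1$ and Euler characteristic
\begin{equation}\label{chi}
\chi(v)=(d+1)(d'+1)-\sum_j\sum_{0\le l\le d}(r_j-l)_+ .
\end{equation}

Now set $h=0$. Let $\rho\colon E\to\P^1$ be the quotient by $\pm1$, and let $L$ be the degree $2$ bundle with polarization $z^2+\eta z$. The ruled surface $Y_0=\P(\rho_*L)$ is $\P^1\times\P^1$ if $\eta\ne0$, and $F_2$ otherwise. Write $s$ for the class of $\sO(1)$ and $f$ for the class of a fiber. The surjection $\rho^*\rho_*L\to L$ embeds $E$ as an anticanonical curve. Blowing up its points $-x_1,\dots,-x_m$ in turn gives $Y_m$, with exceptional classes $e_j$.

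Over an algebraically closed field, every rational surface with a smooth anticanonical curve is such a $Y_m$, except for $F_1$ and $\P^2$, which are blowdowns of $Y_1$ (see \cite[Section 1]{R1}).

\begin{prop}\label{surface}
The sheaf $\cS^{(1)}(v)|_{h=0}$ is the direct image of $\sO_{Y_m}(v)$ under the ruling, compatibly with multiplication.
\end{prop}

\begin{proof}
We may assume $d\ge0$. The symbols $T^{\pm1/2}$ now commute with everything, and we treat them as homogeneous coordinates. The map
\[
g\mapsto\big(g(z)T^{1/2}-g(-z)T^{-1/2}\big)/\vartheta(2z)
\]
identifies $\rho_*L$ with $\cS^{(1)}(s)$, and away from the branch points gives all linear forms. Multiplication therefore maps the direct image of $\sO_{Y_0}(ds+d'f)$ to $\cS^{(1)}(ds+d'f)$, injectively on every fiber. The ranks and Euler characteristics agree, so this is an isomorphism.

Near $z=-x_j$, the curve $E$ is the locus where the coordinate $T^{-1/2}/T^{1/2}$ vanishes. Condition (V) makes the coefficient of its $l$th power vanish to order $(r_j-l)_+$. For generic $x_j$, sections of $\cS^{(1)}(v)$ thus have multiplicity $\ge r_j$ at the point $-x_j$, and comparing colengths using \eqref{chi} gives the claim.

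Over the whole family, the two sheaves are reflexive subsheaves of $\cS^{(1)}(ds+d'f)$. They agree over the generic parameter and at the generic point of every fiber. So they agree in codimension one, and hence everywhere.
\end{proof}

\section{The Fourier transform}\label{s5}

In this section we pull back along $\eta=2c$, and put $c(v)=c+(d-d')h$. A hat denotes the category with parameters $-c$ and $x_j-c$, and $\hat v$ is $v$ with $d$ and $d'$ exchanged. The parameters at $\hat v$ are then $-c(v)$ and $x_j(v)-c(v)$.

The \emph{leading weight} of a nonzero invariant operator $D$ is the lexicographically largest weight $\lambda$ in its support; it is dominant. The \emph{symbol} of $D$ is $\sigma(D)=D_\lambda\Delta_\lambda/Z^t_\lambda$. On any fiber, leading weights add under composition, and
\begin{equation}\label{mult}
\sigma(DD')(z)=\sigma(D)(z)\,\sigma(D')(z+\lambda q).
\end{equation}
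In particular there are no zero divisors.

The \emph{Selberg adjoint} is $D^*=\Omega^{-1}\sum_kT^{-k}D_k\,\Omega$, where
\[
\Omega=\prod_{i<j}\frac{\Gamma(t\pm z_i\pm z_j)}{\Gamma(\pm z_i\pm z_j)}\prod_i\frac1{\Gamma(\pm2z_i)} .
\]
It reverses composition and negates the parameters. Since $D_{-\lambda}(z)=D_\lambda(-z)$, we have $\sigma(D^*)(z)=\sigma(D)(-z-\lambda q)$.

The following is a more precise form of Theorem~\ref{main}(c).

\begin{thm}\label{fourier}
Locally on $B$ there is an involutive isomorphism $D\mapsto\hat D$ from $\GS(v)$ to $\hGS(\hat v)$, compatible with composition and with the Selberg adjoint. If $D$ has leading weight $\lambda$, then $\hat D$ has leading weight $\lambda+(d'-d)\omega$, and
\begin{equation}\label{symbol}
\sigma(\hat D)(z)=\sigma(D)(z-c(v)).
\end{equation}
If $D$ is supported on $WI$, then the dominant weights of $\hat D$ lie in the order ideal generated by the dominant weights in $I+(d'-d)\omega$.
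\end{thm}

We begin with $m=0$. A \emph{generator} is a global section of degree $f$, $s$ or $s+f$, starting at any object, and a \emph{word} is a product of generators. A generator is supported on one $W$-orbit, and its symbol is an arbitrary $S_n$-invariant section of $L^{\boxtimes n}$. For the three degrees, the polarization of $L$ is respectively
\[
z^2,\qquad z^2+(q+2c)z,\qquad 2z^2+(q+2c)z .
\]
Substituting $z-c(v)$ for $z$ exchanges the first two and preserves the third, with $c$ negated. So \eqref{symbol} defines $\hat D$ for generators, and we extend it to formal words multiplicatively. By \eqref{mult}, the suppressed twist by a line bundle on $B$ depends only on the degree of the word.

Let $b_N$ be the generic point of the divisor $c=-Nh$. The $b_N$ all have the same residue field, and any infinite set of them is Zariski dense in $B$.

\begin{lem}\label{K}
For $N\ge0$ there is a global section $K_N$ of $\cS(N(s-f))$ over $b_N$, with leading weight $N\omega$ and symbol $1$. If $D$ is a generator of degree $v$ over $b_N$ and $N'=N+d'-d\ge0$, then
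\begin{equation}\label{conj}
\hat D\,K_N=K_{N'}\,D .
\end{equation}
\end{lem}

\begin{proof}
If $d+d'\le3$, then \eqref{deg} is negative for all $l\ge1$. A global section of such a degree, on any fiber, is therefore determined by its coefficient at $d\omega$.

Put $K_0=1$, and suppose $K_N$ is given. For generators $g,g'$ of degree $f$, the operators $\hat gK_Ng'$ and $\hat g'K_Ng$ have $d+d'=2$, and they have the same symbol by \eqref{mult}. So they are equal, and $K_{N+1}=\hat gK_Ng^{-1}$ is independent of $g\ne0$. This is a local section wherever finitely many translates of $g$ are nonzero. Varying $g$ shows that it is global, and its symbol is $1$.

Finally, the two sides of \eqref{conj} have the same degree, with $d+d'\le2$, and both have symbol $\sigma(D)(z+N'h)$.
\end{proof}

When $m=0$, the operator $1$ is a section of degree $2s+2f$. Thus $\GS(v)\subset\GS(v')$ for $v'=v+M(2s+2f)$ and any $M\ge0$.

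\begin{lem}\label{gen}
Let $b$ be a generic point of the locus $q=t=0$. For $M\gg0$, words span $\GS(v')$ over $\sO_{B,b}$.
\end{lem}

\begin{proof}
The point $b$ has characteristic $0$, and by independence of the choice of $h$ we may assume $h=0$. By Section~\ref{s4}, the global sections of the fibers $\cS(v)_b$ form the multigraded coordinate ring of $\Sym^n(\P^1\times\P^1)$. The bundles of degree $s$ and $f$ are globally generated.

The bundle of degree $s+f$ is very ample (cf.~\cite{Br}). Indeed, embed $\P^1\times\P^1$ in $\P^3$. On the chart of cycles avoiding a given plane, the sections of this bundle span the elementary multisymmetric functions of $n$ points of $\mathbb A^3$. In characteristic $0$ these generate all symmetric functions \cite[Section II.3]{W}.

By Serre vanishing, words therefore span $H^0(\cS(v')_b)$ for $M\gg0$. In particular $\GS(v')\otimes k(b)\to H^0(\cS(v')_b)$ is surjective, hence bijective \cite[Theorem III.12.11]{Ha}. Now apply Nakayama's lemma.
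\end{proof}

\begin{lem}\label{birat}
Let $R$ be the local ring of a prime divisor of $B$ on which $q\ne0$, and let $D\in\GS(v)\otimes R$. There is a multiplication operator $g\in\GS(Mf)\otimes R$, for some $M$, such that $g$ is nonzero on the special fiber and $gD$ is an $R$-linear combination of words.
\end{lem}

\begin{proof}
On the special fiber, the $2^n$ maps $z\mapsto\pi(z+kq)$ with $k\in W\omega$ are distinct. Fix a nonzero generator $D_1$ of degree $s$. By independence of characters, the words $D_1g_1\cdots g_j$ with $g_i$ of degree $f$ span all operators supported on $W\omega$, as a left vector space over the function field of the fiber of $X$.

Applying this to one factor at a time, from the left, products of $d$ such words span all operators supported on $[-d/2,d/2]^n$. By Nakayama's lemma, words with $s$-degree $d$ therefore generate $\cS(v)$ at the generic point of the special fiber of $P$. Now clear denominators, noting that $\GS(Mf)=H^0(\P^n,\sO(M))$ is spanned by words.
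\end{proof}

\begin{proof}[Proof of Theorem~\ref{fourier}]
\emph{Definition at the generic point.} Let $D$ be a formal linear combination of words of one degree, with coefficients in $k(B)$. Then \eqref{conj} holds for $D$ over $b_N$ for all $N\gg0$. If $D$ vanishes as an operator, then $\hat DK_N=0$, so $\hat D$ vanishes over these $b_N$. By density $\hat D=0$.

By Lemma~\ref{gen}, we thus obtain $\hat D\in\hGS(\hat v')\otimes k(B)$ for every $D\in\GS(v)\otimes k(B)$. It is characterized by \eqref{conj} for $N\gg0$, and so is independent of $v'$. The transform is multiplicative and involutive, since it is so on words.

\emph{Supports.} The weight $N\omega$ is the unique coordinatewise maximal element of the support of $K_N$. By \eqref{conj}, the coordinatewise maximal weights of $\hat D$ are those of $D$ translated by $(d'-d)\omega$. By invariance, such weights are permutations of dominant weights, and every dominant weight in the support lies below one of them in Bruhat order. This gives the claim about order ideals, and shows that $\hat D$ has degree $\hat v$. Applying \eqref{mult} to \eqref{conj} gives the leading weight and \eqref{symbol} over each $b_N$, and hence in general.

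\emph{The adjoint.} The adjoint of a generator is a generator. For a generator with leading weight $\lambda$, the operators $\widehat{D^*}$ and $(\hat D)^*$ both have symbol $\sigma(D)(-z-c-\lambda q)$. So they agree for generators, and therefore always.

\emph{Regularity on $B$.} By reflexivity it suffices to show that if $R$ is the local ring of a prime divisor and $D\in\GS(v)\otimes R$, then $\hat D$ has no pole along that divisor. If $q=0$ on the divisor, Lemma~\ref{gen} writes $D$ as an $R$-linear combination of words, and the claim follows. Otherwise take $g$ as in Lemma~\ref{birat}. Then $\hat g$ and $\hat g\hat D=\widehat{gD}$ have no pole, and $\hat g$ is nonzero on the special fiber by \eqref{symbol}. That fiber has no zero divisors, so $\hat D$ has no pole either. This completes the case $m=0$.

\emph{Blowups.} It remains to show, at the generic point of $B$, that the transform preserves the conditions attached to one point $x=x_j$. Put $G_v=\prod_i\Gamma(x(v)+h+z_i)$, and define $\hat G$ similarly. Call an operator \emph{regular} if its coefficients have no poles on the divisors $x+z_i\in\Z h$. By invariance, the conditions at $x$ say that $G_vDG_0^{-1}$ is regular.

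Over $b_N$ we have $\hat x=x+Nh$, so the coefficient of $T^k$ in $\tilde K_N=\hat G_0K_NG_0^{-1}$ is
\[
(K_N)_k\prod_i(x+h+z_i+k_iq)_{N/2-k_i}.
\]
The indices are nonnegative, and $K_N$ does not involve $x$. Hence $\tilde K_N$ is regular, and its leading coefficient is a unit on all the divisors in question. The same holds for $\tilde K_{N'}=\hat G_{\hat v}K_{N'}G_v^{-1}$. By \eqref{conj},
\[
(\hat G_{\hat v}\hat D\hat G_0^{-1})\,\tilde K_N=\tilde K_{N'}\,(G_vDG_0^{-1}),
\]
and the right side is regular. If the first factor on the left were not regular, its lexicographically largest irregular term would give an irregular term of the product. So $\hat D$ satisfies the conditions at $\hat x$ over $b_N$ for all $N\gg0$, and by density it satisfies them identically.
\end{proof}

\section{Global sections}\label{s6}

We finally prove Theorem~\ref{main}(d). Call $v$ \emph{good} if, for every $n$, the sheaf $\GS^{(n)}(v)$ is strongly flat of rank $\binom{\rho+n-1}{n}$, where $\rho=\rank\GS^{(1)}(v)$. These properties may be checked after faithfully flat base change, so we may assume $\eta=2c$ when convenient.

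\begin{prop}\label{easy}
Suppose $d\ge r_1+r_2$, $r_1\ge\dots\ge r_m\ge0$ and $2d+2d'>\sum r_j$, with absent $r_j$ read as $0$. If $d'\ge\max(d,d/2+r_1)$, then every fiber of every $\cL_\lambda$ is acyclic, and $v$ is good.
\end{prop}

\begin{proof}
The expression \eqref{deg} is concave in $l$. It is positive at $l=0$, and at $l=d/2$ it equals $2(d'-d)-2(r_1-d/2)_+\ge0$. So $\deg L_k>0$ for $k>0$, and $\deg L_0\ge0$.

For a line bundle $L$ on a geometric fiber of $E$, let $L^{(n)}$ be the induced bundle on $\Sym^nE$. If $L$ is nontrivial of degree $0$, then $L^{(n)}$ is the pullback of $L$ under the projective bundle $\Sym^nE\to E$, so is acyclic. For a point $y$ we have an exact sequence
\[
0\to L(-y)^{(n)}\to L^{(n)}\to L^{(n-1)}\to0 .
\]
By induction on $n$ and the degree, $L^{(n)}$ is acyclic whenever $\deg L>0$.

The K\"unneth formula now gives acyclicity of the fibers of $\cL_\lambda$. By Theorem~\ref{local}, $\GS(v)$ is filtered by the vector bundles $\Gamma\cL_\lambda$, compatibly with base change. Their fibers are $\bigotimes_k\Sym^{n_k}H_k$, where $H_k=H^0(L_k)$ and we take only even sections for $k=0$. Summing over $\lambda$ gives the rank.
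\end{proof}

\begin{lem}\label{moves}
Goodness is preserved by permutations, by \eqref{elem}, and by the Fourier transform. The same is true of strong flatness near a given point.
\end{lem}

\begin{proof}
Only the Fourier transform needs an argument. Let $v_0=ds+d'f$. If $d<0$ or $d'<0$, then $\GS(v_0)=0$ by Theorem~\ref{fourier}. If $d'\ge d\ge0$, then $\GS(v_0)$ has a local basis adapted to the filtration by leading weight, with symbols independent on every fiber. By \eqref{symbol}, the same holds for the transformed basis. Hence every $\GS(v_0)$ is strongly flat.

It follows that $\GS(v)$ is strongly flat exactly when it is a subbundle of $\GS(v_0)$. This condition is preserved by the transform.
\end{proof}

The remaining classes come from $\P^2$. For these the bound given by $\cL_\lambda$ is not sharp on global sections, and we improve it using the second ruling.

\begin{prop}\label{hard}
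Let $v=\nu(s+f-e_1)-\sum_{j\ge2}r_je_j$, with $0\le r_j<\nu/3$ and $\sum_{j\ge2}r_j<3\nu$. Then $\GS(v)$ has rank $\binom{\chi(v)+n-1}{n}$, and is strongly flat near every point $b$ at which $\eta\notin\Z q$.
\end{prop}

\begin{proof}
Put $v_0=\nu(s+f)$ and $\mathcal V=\GS(v_0)$. The quotient $\cS(v_0)/\cS(v)$ is flat over $B$, since the inclusion is injective on fibers. By cohomology and base change \cite[Section 5]{M}, there is locally a map $\phi$ from $\mathcal V$ to a vector bundle whose kernel, after any base change, consists of the sections of $\cS(v)$. Define $\hat\phi$ in the same way for $\hat\cS$, and put $\Phi(D)=(\phi(D),\hat\phi(\hat D))$. By Theorem~\ref{fourier}, $\ker\Phi=\GS(v)$.

We first bound $\dim\ker\Phi_b$ from above. The transform preserves the filtration of $\mathcal V$ by leading weight, so \eqref{symbol} holds on fibers. Let $D\in\ker\Phi_b$ have leading weight $\lambda$, with $\lambda_i=\nu/2-l$. As a function of $z=z_i$, the symbol $\sigma(D)$ has degree $4\nu-8l$. Since $D$ is a section of $\cS(v)_b$, the symbol is divisible by
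\[
(x_1(v)+h+z)_{\nu-l}\prod_{j\ge2}(x_j(v)+h+z)_{(r_j-l)_+}\cdot(x_1(v)+h-z)_l .
\]
The same statement for $\hat D$, combined with $\sigma(D)(z)=\sigma(\hat D)(z+c)$, gives divisibility by the same product with its last factor replaced by $(x_1(v)+h-\eta-z)_l$. As $\eta\notin\Z q$, the two last factors have no common zero. After removing all these factors in every variable, we are left with a $W_\lambda$-invariant section of an outer product of line bundles of degrees
\[
\delta_l=3\nu-9l-\sum_{j\ge2}(r_j-l)_+ .
\]

This function of $l$ is concave, positive at $0$, zero at $\nu/3$, and negative beyond. A line bundle of degree $0$ has at most one section. So the dimensions of the spaces of sections of these line bundles add up to at most
\[
\sum_{0\le l<\nu/3}\delta_l+[\,3\mid\nu\,]=\binom{\nu+2}2-\sum_{j\ge2}\binom{r_j+1}2=\chi(v),
\]
where the bracket is $1$ if $3$ divides $\nu$ and $0$ otherwise. Summing over $\lambda$ gives
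\begin{equation}\label{bound}
\dim\ker\Phi_b\le\binom{\chi(v)+n-1}{n}.
\end{equation}

We next compute the generic rank. For $n=1$ and generic parameters, \eqref{bound} says that $h^0\le\chi(v)$, so $\cS^{(1)}(v)$ is acyclic there. Now take any $n$, and consider the generic point of $t=0$, which has characteristic $0$. By Proposition~\ref{sym} and the K\"unneth formula, the fiber of $\cS^{(n)}(v)$ there is acyclic, with $\binom{\chi(v)+n-1}{n}$ sections. By flatness the same holds at the generic point of $B$.

Thus \eqref{bound} is an equality generically, and $\Phi$ has constant rank near $b$. Since $B$ is reduced, $\ker\Phi$ is a subbundle of $\mathcal V$ there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}{\rm(d)}]
We show that every $v$ is good. This is clear if $d<0$, $d'<0$ or $v=0$, so we induct on $(d+d',d)$ in lexicographic order. Replace negative $r_j$ by $0$, add unused points so that $m\ge2$, and sort the $r_j$.

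If $r_1+r_2>d$, then \eqref{elem} decreases $d'$. If $d'<d$, the Fourier transform decreases $d$. So assume $d'\ge d\ge r_1+r_2$.

Suppose $v\ne0$ and $2d+2d'\le\sum r_j$. Then $d>0$ and $r_1>0$. The bundle $L_{d/2}$ either has negative degree, or has degree $0$ and depends nontrivially on $x_1$. In both cases it generically has no sections. So no global section has a leading weight with $\lambda_1=d/2$, and $\GS(v)=\GS(v-2s-2f+\sum e_j)$. Induction applies again.

By Proposition~\ref{easy}, we are left with the case $2d+2d'>\sum r_j$ and $d'<d/2+r_1$. Introduce the coordinates
\[
\nu=d+d'-r_1,\qquad(\mu_0,p_0)=(d'-r_1,\,\eta-x_1),\qquad(\mu_1,p_1)=(d-r_1,\,-x_1),
\]
and $(\mu_j,p_j)=(r_j,x_j)$ for $j\ge2$. The Fourier transform exchanges the pairs numbered $0$ and $1$, and translates every $p_j$ by $-c$. The transformation \eqref{elem} exchanges the pairs numbered $1$ and $2$. Both fix $\nu$. So by Lemma~\ref{moves} we may permute the pairs freely, up to a common translation of the $p_j$.

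In our case $\mu_0\ge\mu_1\ge\dots\ge0$. Also $\nu=d+\mu_0>3\mu_0$, and $3\nu-\sum\mu_j=2d+2d'-\sum r_j>0$.

Given a geometric point of $B$, adjoin two new points of multiplicity $0$ whose difference is not in $\Z q$, enlarging the field if necessary. This does not change the sheaf. Now permute the new points into positions $0$ and $1$. The resulting class has $d=d'=r_1=\nu$ and satisfies the hypotheses of Proposition~\ref{hard}, and the resulting point has $\eta=p_0-p_1\notin\Z q$. Hence $\GS(v)$ is strongly flat near the given point, and has the required rank. So $v$ is good.

Finally, at the generic point of $t=0$, Proposition~\ref{sym} embeds the fiber of $\GS^{(n)}(v)$ in that of $\Sym^n\GS^{(1)}(v)$, and the ranks agree. Both families are strongly flat over $t=0$. Each therefore consists of those operators in the common generic fiber that have no pole along a divisor of the base, and so they coincide.
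\end{proof}

\begin{rem}
Suppose that $h=t=0$ at $b$, that $d\ge0$, and that $\sO(v)$ is acyclic on the corresponding surface $Y$. Then the identification of Proposition~\ref{surface} commutes with passing to the fiber at $b$, and $\cS^{(1)}(v)_b$ is acyclic. By (d), the fiber of $\GS^{(n)}(v)$ is $\Sym^nH^0(Y,\sO(v))$, the full space of sections of the induced line bundle on $\Sym^nY$. In particular, the deformations of $\Sym^n\P^2$ are flat, and have no zero divisors, for every $E$, $q$ and $t$.
\end{rem}

\end{document}
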